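# Multiphonon scattering of light dark matter across the Brillouin zone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sub-MeV dark matter that couples to mass acts on a crystal as an oscillating strain. We use this to derive the complete $\mathcal O(q^4)$ two-phonon structure factor of an arbitrary crystal, including every branch and the whole Brillouin zone. The only inputs are the dynamical matrix and its first derivative under a uniform deformation. The contact and anharmonic amplitudes, previously added in quadrature, interfere. This lowers the low-energy spectrum by factors from 1.3 in Si to 6.6 in diamond. We also bound the spectrum from below using only the heat capacity and thermal expansion. In Si this bound is twice the long-wavelength spectrum that had been proposed as an upper limit. The same method gives the strength of the optical line and shows that three-phonon production also begins at $\mathcal O(q^4)$.

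## I. Introduction

### A. Motivation

Dark matter (DM) lighter than an MeV does not resolve the atoms of a crystal, and it loses energy by creating phonons. Single-phonon rates can be computed from first principles [2, 3]. For DM that couples to nucleon number, however, each single-phonon channel has a drawback. An acoustic phonon carries very little energy. An optical phonon is kinematically out of reach for the lightest candidates, and its leading coupling cancels [4]. The signal between these two lines, and above them, consists of several phonons.

Campbell-Deem, Cox, Knapen, Lin and Melia [1] computed the two-acoustic-phonon rate for an isotropic elastic continuum. They added a contact term and an anharmonic term without interference, and estimated the uncertainty by varying a momentum cutoff. Ref. [5] added a model of the optical branches and reached higher DM masses with the harmonic and incoherent approximations. Ref. [6] included anharmonicity through a single-atom potential, for momentum transfers outside the first Brillouin zone. Most recently, Ref. [7] kept the full coherence in a harmonic one-dimensional chain. These calculations leave undetermined the low-momentum multiphonon response of a three-dimensional crystal with its actual dispersions and couplings. We derive that response here.

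Several of our tools come from other settings. The relation between density and stress fluctuations is standard [8], and sum rules have been applied to DM scattering in helium [9]. The contact and cubic diagrams are known to cancel in part in helium [10], and related interference terms occur in neutron scattering from crystals [11]. Strain derivatives of the dynamical matrix enter the theory of sound attenuation [12].

### B. Summary of results

Let $\mathbf q=q\mathbf n$ and $\omega$ be the momentum and energy transfer, $a$ the lattice constant and $c_L$ the longitudinal sound speed. For $qa\ll1$ and $c_Lq\ll\omega$, the structure factor has the form

$$S(\mathbf q,\omega)\simeq\frac{q^4}{m_p^2}\,W(\mathbf n,\omega). \tag{1}$$

Our main result is its two-phonon part:

$$W_2=\frac18\sum_{\nu,\nu'}\int_{\mathbf k}\frac{|V_{\nu\nu'}|^2}{\omega_{\nu\mathbf k}\,\omega_{\nu'\mathbf k}}\,\delta(\omega-\omega_{\nu\mathbf k}-\omega_{\nu'\mathbf k}),\qquad
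V_{\nu\nu'}=\mathbf e_{\nu\mathbf k}^\dagger\left[\mathbf n\mathbf n^T+\frac{\delta D(\mathbf k)}{\omega^2}\right]\mathbf e_{\nu'\mathbf k}. \tag{2}$$

Here $\int_{\mathbf k}$ is the average over the Brillouin zone. The dynamical matrix $D(\mathbf k)$ has eigenvalues $\omega_{\nu\mathbf k}^2$ and unit eigenvectors $\mathbf e_{\nu\mathbf k}$. The matrix $\delta D$ is its derivative under the strain $\mathbf n\mathbf n^T$, accompanied by the sublattice shift in (12). Equation (2) contains no cutoff and assumes no isotropy.

| channel | low-$q$ scaling | material input | Eq. |
|---|---|---|---|
| one optical phonon | $q^4$ | internal strain | (9) |
| two phonons, whole zone | $q^4$ | $D$ and $\delta D$ | (2) |
| two long-wavelength phonons | $q^4$ | elastic constants | (16) |
| two phonons, lower bound | $q^4$ | heat capacity, thermal expansion | (23) |
| three phonons | $q^4$ | cubic force constants and their strain derivative | (28) |

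*Table I. Results of this work, for DM that couples to mass.*

The continuum calculation of Ref. [1] is corrected in two opposite directions. Destructive interference lowers the spectrum at low energy (Table II). In Si the spectrum must then rise above the continuum result, whatever cutoff is chosen.

Section II derives (2), and Section III works out its consequences. Section IV gives numbers for specific crystals. Section V treats three phonons and two exact checks, and Section VI concludes. The appendices contain the error bound, the extension to polar crystals and the elasticity algebra.

## II. Scattering formalism

We set $\hbar=k_B=1$. The crystal has $N$ primitive cells of volume $\Omega$, and mass density $\rho$. Atom $J=(\boldsymbol\ell,d)$ has mass $m_d$ and position $\mathbf R_J+\mathbf u_J$. As in Ref. [1], we take the coupling to be $A_d=m_d/m_p$, neglect isotopic disorder and work at zero temperature:

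$$S(\mathbf q,\omega)=\frac{1}{Nm_p^2}\sum_f|\langle f|\hat\rho_{\mathbf q}|0\rangle|^2\,\delta(\omega-\omega_f),\qquad
\hat\rho_{\mathbf q}=\sum_Jm_J\,e^{i\mathbf q\cdot(\mathbf R_J+\mathbf u_J)}. \tag{3}$$

The potential energy is $U=\sum_{\boldsymbol\ell}U_{\boldsymbol\ell}$. Each $U_{\boldsymbol\ell}$ is a smooth function of the atoms within a fixed distance of cell $\boldsymbol\ell$. It is invariant under translations, so $\sum_J\nabla_JU_{\boldsymbol\ell}=0$. The long-range field of a polar crystal is added in Appendix A.

Consider an exact excited state of energy $\omega$. The equation of motion $m_J\ddot{\mathbf u}_J=-\nabla_JU$ gives

$$\omega^2m_J\langle f|\mathbf u_J|0\rangle=\langle f|\nabla_JU|0\rangle. \tag{4}$$

We apply this to the term of $\hat\rho_{\mathbf q}$ that is linear in $\mathbf u$:

$$\Big\langle f\Big|i\sum_Jm_Je^{i\mathbf q\cdot\mathbf R_J}\,\mathbf q\cdot\mathbf u_J\Big|0\Big\rangle
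=\frac{i}{\omega^2}\sum_{\boldsymbol\ell}e^{i\mathbf q\cdot\boldsymbol\ell}\sum_J\Big(e^{i\mathbf q\cdot(\mathbf R_J-\boldsymbol\ell)}-1\Big)\langle f|\mathbf q\cdot\nabla_JU_{\boldsymbol\ell}|0\rangle. \tag{5}$$

Translation invariance allowed us to insert the $-1$. Since $\mathbf R_J-\boldsymbol\ell$ is bounded, the bracket can be expanded in $q$. Adding the term of $\hat\rho_{\mathbf q}$ that is quadratic in $\mathbf u$, and writing $\epsilon=\mathbf n\mathbf n^T$, we obtain

$$\begin{aligned}
\langle f|\hat\rho_{\mathbf q}|0\rangle&=-\frac{q^2}{\omega^2}\sum_{\boldsymbol\ell}e^{i\mathbf q\cdot\boldsymbol\ell}\langle f|O_{\boldsymbol\ell}|0\rangle+\mathcal O(q^3),\\
O_{\boldsymbol\ell}&=\sum_J\big[\epsilon(\mathbf R_J-\boldsymbol\ell)\big]\cdot\nabla_JU_{\boldsymbol\ell}+\frac{\omega^2}{2}\sum_dm_d\,\mathbf u_{\boldsymbol\ell d}\cdot\epsilon\,\mathbf u_{\boldsymbol\ell d}.
\end{aligned} \tag{6}$$

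This holds to all orders in the anharmonicity, and the remainder is bounded in Appendix A. Physically, a force proportional to mass accelerates neighboring atoms equally, so only its tidal part can excite them. The first term of $O_{\boldsymbol\ell}$ is the change in energy when the lattice sites follow the tidal field. The second is the tidal potential of the displacements about those sites.

Let $\Phi_n$ be the $n$th derivative of $U$ at equilibrium, viewed as a symmetric multilinear form, and let $M$ be the mass matrix. Let $\delta_\epsilon$ denote the derivative along $\mathbf R_J\to(1+t\epsilon)\mathbf R_J$ at $t=0$, and define $F=\delta_\epsilon\Phi_1$. Up to a constant,

$$O\equiv\sum_{\boldsymbol\ell}O_{\boldsymbol\ell}=F\cdot u+\tfrac12\big(\delta_\epsilon\Phi_2+\omega^2M\epsilon\big)(u,u)+\tfrac16\,\delta_\epsilon\Phi_3(u,u,u)+\dots \tag{7}$$

We evaluate each channel at tree level. Loops are suppressed by $\kappa=1/(m\,\omega_Da_0^2)$, where $m$ is an atomic mass, $\omega_D$ the Debye energy and $a_0$ the bond length. In Si, $\kappa\approx5\times10^{-4}$.

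Tree amplitudes are built from the propagator $G(\omega)=(\omega^2M-\Phi_2)^{-1}$. At fixed $\omega>0$, away from the optical lines, this is continuous at zero wave vector. The phase in (6) then serves only to assign total crystal momentum $\mathbf q$ to the final state, and the leading coefficient can be computed from (7). As usual, the limit $q\to0$ is understood after smearing in $\omega$.

### A. Single-phonon structure factor

The one-phonon matrix element of the displacement is

$$\psi_{\nu\mathbf k}\equiv\langle\nu\mathbf k|\mathbf u_J|0\rangle=\frac{\mathbf e^*_{\nu\mathbf k,d}\;e^{-i\mathbf k\cdot\mathbf R_J}}{\sqrt{2Nm_d\,\omega_{\nu\mathbf k}}}. \tag{8}$$

Under a static strain $\epsilon$, the sublattices relax by shifts $\mathbf s^0_d$ that solve $\Phi_2s^0=-F$ with $\sum_dm_d\mathbf s_d^0=0$. For a zone-center optical mode $o$ we therefore have $\langle o|O|0\rangle=F\cdot\psi_o=-\omega_o^2\,s^0\cdot M\psi_o$. It follows that

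$$W_1=\sum_o\frac{1}{2\omega_o}\Big|\sum_d\sqrt{m_d}\;\mathbf e^*_{o,d}\cdot\mathbf s_d^0\Big|^2\delta(\omega-\omega_o). \tag{9}$$

In the rock-salt structure, inversion symmetry forces $s^0=0$. This agrees with the absence of a $q^4$ term for NaI in Ref. [4].

In the diamond structure, the relative shift of the two sublattices is $-\tfrac12\zeta a\,(n_yn_z,\,n_zn_x,\,n_xn_y)$, where $\zeta$ is the Kleinman parameter [13]. Let $m_r$ be the reduced mass of the cell and $\omega_O$ the optical energy. Summing the three degenerate modes gives

$$W_1=\frac{m_r\zeta^2a^2}{8\omega_O}\,h(\mathbf n)\,\delta(\omega-\omega_O),\qquad h(\mathbf n)=n_x^2n_y^2+n_y^2n_z^2+n_z^2n_x^2. \tag{10}$$

The angular average of $h$ is $1/5$.

### B. Two-phonon structure factor

Label the final phonons by 1 and 2. At lowest order, $\langle12|u\otimes u|0\rangle=\psi_1\otimes\psi_2+\psi_2\otimes\psi_1$. Inserting $\nabla U=\Phi_2u+\frac12\Phi_3(\cdot,u,u)+\dots$ into (4) gives

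$$\psi_{12}\equiv\langle12|u|0\rangle=G(\omega_1+\omega_2)\,\Phi_3(\cdot,\psi_1,\psi_2). \tag{11}$$

The linear term of (7) thus contributes $F\cdot\psi_{12}=\Phi_3(s,\psi_1,\psi_2)$, where

$$s=G(\omega)F=\sum_o\frac{\omega_o^2}{\omega_o^2-\omega^2}\;s^0_{(o)}. \tag{12}$$

Here $s^0_{(o)}$ is the component of $s^0$ along mode $o$. No acoustic term appears, because $F$ is periodic and $\sum_d\mathbf F_d=0$.

The form $\Phi_{n+1}(s,\dots)$ is the derivative of $\Phi_n$ under the shift $s$. We can therefore define a derivative along the combined deformation,

$$\delta\Phi_n\equiv\delta_\epsilon\Phi_n+\Phi_{n+1}(s,\dots)=\frac{d}{dt}\,\Phi_n\big[\mathbf R_J+t(\epsilon\mathbf R_J+\mathbf s_d)\big]\Big|_{t=0}. \tag{13}$$

Let $\delta D(\mathbf k)$ be the Fourier transform of $M^{-1/2}\,\delta\Phi_2\,M^{-1/2}$, taken with the undeformed phases $e^{i\mathbf k\cdot\mathbf R_J}$. For the pair $(\nu,\mathbf k)$, $(\nu',-\mathbf k)$ we use $\mathbf e_{\nu',-\mathbf k}=\mathbf e^*_{\nu'\mathbf k}$ and find

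$$\langle12|O|0\rangle=\big(\delta\Phi_2+\omega^2M\epsilon\big)(\psi_1,\psi_2)=\frac{\omega^2\,V_{\nu\nu'}}{2\sqrt{\omega_1\omega_2}}. \tag{14}$$

The sum over final states is $\frac12N\sum_{\nu\nu'}\int_{\mathbf k}$, where the factor $\frac12$ counts each pair once. Substituting (6) and (14) into (3) gives (2).

The term $\mathbf n\mathbf n^T$ in $V$ is the contact diagram. The strain part of $\delta D$ accounts for the virtual acoustic phonon, and the part proportional to $s$ for virtual optical phonons. All three have the same order in $q$ and $\kappa$. The poles of (12) are the tails of the lines in (9), and should not be counted again on resonance.

For $\nu=\nu'$ we have $\omega=2\omega_{\nu\mathbf k}$, and first-order perturbation theory gives

$$V_{\nu\nu}=\sum_d|\mathbf n\cdot\mathbf e_{\nu\mathbf k,d}|^2+\tfrac12\,\delta\ln\omega_{\nu\mathbf k}. \tag{15}$$

Both terms are real. They interfere destructively if the mode softens when the crystal is stretched, and constructively if it stiffens.

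## III. Evaluation of structure factors

### A. Long-wavelength limit

We first consider the isotropic continuum of Ref. [1], with Lamé parameters $\lambda,\mu$ and third-order constants $\alpha,\beta,\gamma$ (Appendix B). Here we can keep the full dependence on $c_Lq/\omega$. From (3) and (11),

$$\langle12|\hat\rho_{\mathbf q}|0\rangle=\Phi_3(X,\psi_1,\psi_2)-\sum_Jm_Je^{i\mathbf q\cdot\mathbf R_J}(\mathbf q\cdot\psi_1)(\mathbf q\cdot\psi_2),\qquad X=\frac{i\mathbf q\,e^{i\mathbf q\cdot\mathbf R}}{\omega^2-c_L^2q^2}.$$

The cubic energy contains three gradients. They produce the real vertex $\widetilde{\mathcal M}$ of Appendix B, multiplied by $i(-i)^2=-i$. This phase cancels the $i$ in $X$, so that

$$\langle12|\hat\rho_{\mathbf q}|0\rangle=-\frac{q^2V}{2\sqrt{\omega_1\omega_2}},\qquad V=(\mathbf n\cdot\mathbf e_1)(\mathbf n\cdot\mathbf e_2)-\frac{\widetilde{\mathcal M}}{q\Delta},\qquad\Delta=\rho\,(\omega^2-c_L^2q^2).$$

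The factor $-i$ is missing from Eq. (14) of Ref. [1], which is why no interference was found there.

Let $\theta_i$ be the angle between $\mathbf k_i$ and $\mathbf q=\mathbf k_1+\mathbf k_2$. Write $C_i=\cos\theta_i$, $S_i=\sin\theta_i$ and $\chi=\theta_1+\theta_2$, and define

$$P=\alpha+2\beta+\lambda,\qquad Q=\beta+2\gamma+\lambda+2\mu,\qquad B=2\beta+4\gamma+\lambda+3\mu.$$

Appendix B shows that the nonzero amplitudes are

$$\begin{aligned}
V_{LL}&=C_1C_2-k_1k_2\,(P+2BC_1C_2\cos\chi)/\Delta,\\
V_{LT}&=C_1S_2\left[1+B(k_1^2-q^2)/\Delta\right],\\
V_{TT,\rm in}&=S_1S_2\left[1-Bq^2/\Delta\right]+Qk_1k_2/\Delta,\\
V_{TT,\rm out}&=-k_1k_2\left[(\beta+\lambda)\cos\chi+2(\gamma+\mu)C_1C_2\right]/\Delta.
\end{aligned} \tag{16}$$

The labels "in" and "out" give the transverse polarizations relative to the plane of the momenta. Using $d^3k_1=2\pi k_1k_2\,dk_1dk_2/q$, the structure factor is

$$S_2(q,\omega)=\frac{\Omega\,q^3}{32\pi^2m_p^2}\sum_{\nu_1,\nu_2}\frac{1}{c_{\nu_1}c_{\nu_2}^2}\int dk_1\,V_{\nu_1\nu_2}^2. \tag{17}$$

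Here $k_2=(\omega-c_{\nu_1}k_1)/c_{\nu_2}$, and the range is $|k_1-k_2|\le q\le k_1+k_2$. The sum is over ordered pairs, so $LT$ appears twice. The square of the contact term reproduces the contact integral in Eq. (16) of Ref. [1].

As $q\to0$ the phonons are back to back, with $\cos\theta_1$ uniformly distributed. Define

$$r=\frac{c_L}{c_T},\quad p=\frac{P}{4\mu r^2},\quad t=\frac{B}{2\mu r^2},\quad b=\frac{B}{\mu(1+r)^2},\quad y=\frac{Q}{4\mu},\quad z=\frac{\gamma+\mu}{2\mu}.$$

Up to overall signs, the amplitudes in (16) become $p+(1+t)C_1^2$, $(1+b)C_1S_1$, $y+S_1^2$ and $y-zS_1^2$. The spectrum is then independent of $\omega$, with the value

$$W_0=\frac{\Omega\,g}{32\pi^2c_T^3}, \tag{18}$$

$$g=\frac{8}{15}+\frac43y+2y^2-\frac43yz+\frac{8}{15}z^2+\frac{8(1+b)^2}{15\,r(1+r)}+\frac{1}{r^3}\Big[p^2+\frac23p(1+t)+\frac15(1+t)^2\Big]. \tag{19}$$

The terms of degree zero, one and two in $(p,t,b,y,z)$ are the contact, interference and anharmonic contributions. In particular,

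$$g_{\rm int}=\frac43y+\frac{16\,b}{15\,r(1+r)}+\frac1{r^3}\Big(\frac23p+\frac25t\Big). \tag{20}$$

### B. A lower bound from thermodynamic data

We now return to the full lattice. Consider a crystal in which symmetry forbids a sublattice shift under uniform dilatation, such as one with the diamond, zincblende or rock-salt structure. An overbar denotes the average over $\mathbf n$.

The amplitude is linear in $\epsilon$, and $\bar\epsilon=\frac13\mathbb 1$ is a dilatation with unit volume strain. Averaging (15) gives

$$\overline{V_{\nu\nu}}=\frac13-\frac12\gamma_{\nu\mathbf k},\qquad\gamma_{\nu\mathbf k}=-\frac{\partial\ln\omega_{\nu\mathbf k}}{\partial\ln\Omega},$$

where $\gamma_{\nu\mathbf k}$ is the mode Grüneisen parameter. In (2) we drop the non-negative terms with $\nu\ne\nu'$ and use $\overline{V^2}\ge\overline V^{\,2}$. At every energy,

$$\overline W_2(\omega)\ \ge\ W_{\min}(\omega)\equiv\frac1{32}\sum_\nu\int_{\mathbf k}\frac{(\gamma_{\nu\mathbf k}-2/3)^2}{\omega_{\nu\mathbf k}^2}\,\delta(\omega-2\omega_{\nu\mathbf k}). \tag{21}$$

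The function $W_{\min}$ has no optical pole, so none of its weight belongs to the single-phonon line.

The same Grüneisen parameters govern thermal expansion. Let $c(x)=x^2e^x/(e^x-1)^2$. At lowest order in the anharmonicity, the heat capacity per cell $C_T$, the linear expansion coefficient $\alpha_T$ and the bulk modulus $K$ satisfy [15]

$$C_T=\sum_\nu\int_{\mathbf k}c\Big(\frac{\omega_{\nu\mathbf k}}T\Big),\qquad
\gamma_T\equiv\frac{3\alpha_TK\Omega}{C_T}=\frac1{C_T}\sum_\nu\int_{\mathbf k}\gamma_{\nu\mathbf k}\,c\Big(\frac{\omega_{\nu\mathbf k}}T\Big). \tag{22}$$

Here $T$ is the temperature of the thermodynamic measurement. The detector remains at zero temperature.

Define the window $w_T(\omega)=15\,x^2c(x)/(8\pi^4T)$, with $x=\omega/2T$. It has unit area, because $\int_0^\infty x^2c(x)\,dx=4\pi^4/15$. Its factor $x^2$ cancels the denominator in (21):

$$\int d\omega\,w_T\,W_{\min}=\frac{15}{256\pi^4T^3}\sum_\nu\int_{\mathbf k}\Big(\gamma_{\nu\mathbf k}-\frac23\Big)^2c\Big(\frac{\omega_{\nu\mathbf k}}T\Big).$$

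The Cauchy–Schwarz inequality with weight $c$, together with (22), then gives for every $T$

$$\int d\omega\,w_T(\omega)\,W_{\min}(\omega)\ \ge\ \frac{15\,C_T}{256\,\pi^4\,T^3}\Big(\gamma_T-\frac23\Big)^2. \tag{23}$$

The right-hand side contains only measured bulk quantities. No model of the dispersion relations or the interatomic forces is needed.

### C. Directional dependence

By (6), every amplitude is linear in $\mathbf n\mathbf n^T$. Hence $W$ is a quartic polynomial in $\mathbf n$, and contains only spherical harmonics of degree 0, 2 and 4. At this order in $q$, the daily modulation therefore has no harmonic above the fourth, for any halo. This also holds for polar crystals with a center of inversion (Appendix A).

With cubic symmetry, the only invariant quartics on the unit sphere are $1$ and $h(\mathbf n)$. Two directions then determine all the others:

$$W(\mathbf n,\omega)=(1-3h)\,W_{[100]}(\omega)+3h\,W_{[111]}(\omega). \tag{24}$$

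For Si, Ge and diamond, the full spectrum requires only the derivatives of $D$ with respect to $\epsilon_{xx}$, $\epsilon_{xy}$ and $s_z$. For sapphire, with point group $D_{3d}$, there are four invariant quartics and so four independent spectra.

## IV. Results

The numbers in this section were obtained by hand from the formulas above and published material constants.

Table II evaluates (18)–(20) with the isotropic constants of Ref. [1]. In all four crystals $P$, $Q$ and $B$ are negative, so the interference is destructive. It lowers the spectrum by factors of 1.3, 3.2, 2.8 and 6.6 in Si, GaAs, Ge and diamond. The anharmonic term printed in Ref. [1] is also twice ours, for the reason given in Appendix B. The last row of the table includes that difference.

| | Si | GaAs | Ge | diamond |
|---|---|---|---|---|
| $\mu,\ \lambda$ (GPa) | 61, 53 | 51, 45 | 56, 38 | 521, 86 |
| $-\alpha,\ -\beta,\ -\gamma$ (GPa) | 306, 10, 86 | 190, 47, 80 | 124, 64, 72 | 178, 365, 1006 |
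| $\rho$ (g/cm³) | 2.33 | 5.32 | 5.32 | 3.51 |
| $g_{\rm cont}$ | 0.691 | 0.691 | 0.703 | 0.743 |
| $g_{\rm anh}$ | 0.082 | 0.241 | 0.221 | 0.783 |
| $g_{\rm int}$ | −0.189 | −0.643 | −0.597 | −1.296 |
| $g$ | 0.584 | 0.288 | 0.327 | 0.230 |
| $W_0$ (eV⁻³) | $1.9\times10^3$ | $4.9\times10^3$ | $4.8\times10^3$ | 16 |
| $g/(g_{\rm cont}+g_{\rm anh})$ | 0.76 | 0.31 | 0.35 | 0.15 |
| $g/(g_{\rm cont}+2g_{\rm anh})$ | 0.68 | 0.25 | 0.29 | 0.10 |

*Table II. The low-energy two-phonon spectrum. These entries inherit the uncertainties of the elastic constants and of the isotropic approximation.*

We next apply (23) to Si at $T=40$ K $=3.45$ meV. The rounded data are a heat capacity of 1.24 J/(mol K) [16], $\alpha_T=-0.16\times10^{-6}$ K⁻¹ [17] and $K=99$ GPa. They give $C_T=0.298$ and $\gamma_T=-0.46$, so that

$$\int d\omega\,w_T\,W_{\min}\ \gtrsim\ 5.6\times10^3\ {\rm eV}^{-3}. \tag{25}$$

The window peaks at 26 meV and falls to half its height at 12 and 47 meV. It therefore samples the range below the optical line, where phonon pairs are the signal.

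The bound (25) is 2.9 times the low-energy value $W_0$. At small $q$, the two-acoustic-phonon spectrum of Ref. [1] is at most $2.8\times10^3$ eV⁻³, whatever the cutoff. The true spectrum, averaged over this window, is at least about twice as large. Extending the continuum result to the zone boundary thus does not give an upper limit in Si. This conclusion needs only $\gamma_T<-0.14$, so it is insensitive to the rounding of the data.

The enhancement has a simple origin. The transverse acoustic branches of Si are flat near the zone boundary and have negative Grüneisen parameters there. They supply many states, and for these states the interference in (15) is constructive on average.

To convert spectra into rates, we use the normalization of Ref. [1]. With DM–nucleon cross section $\sigma_n$, DM density $\rho_\chi$ and velocity distribution $f$, the rate per unit target mass is

$$R=\frac{\sigma_n\rho_\chi}{4\pi\rho\Omega\,m_{DM}^3}\int d^3v\,f(\mathbf v)\int d^3q\,|\tilde F(q)|^2\,S\Big(\mathbf q,\ \mathbf q\cdot\mathbf v-\frac{q^2}{2m_{DM}}\Big).$$

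For a massless mediator, $|\tilde F|^2=(m_{DM}v_0/q)^4$ cancels the $q^4$ in (1). After averaging over crystal orientations, $\int d^3q\to4\pi m_{DM}^2\int d\omega\,v'$, where $v'$ is the final DM speed. This gives

$$\frac{dR}{d\omega}=\frac{\sigma_n\rho_\chi\,m_{DM}^3v_0^4}{\rho\Omega\,m_p^2}\;\overline W(\omega)\,\Big\langle\big(v^2-2\omega/m_{DM}\big)_+^{1/2}\Big\rangle, \tag{26}$$

where the brackets denote the halo average.

Finally we compare with the optical line. By (10), its angle-averaged weight is $I_O=m_r\zeta^2a^2/(40\,\omega_O)$. This is $\frac45\zeta^2$ times the analytic estimate used in Refs. [1, 5]. The measured values are $\zeta\approx0.54$ for Si and Ge and $\zeta\approx0.125$ for diamond [18]. The estimate is therefore too large by a factor of about 4 in Si and Ge, and about 80 in diamond. First-principles single-phonon calculations contain $\zeta$ implicitly and are unaffected.

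In diamond the line is weak enough for phonon pairs to dominate even where it is accessible. With $a=3.57$ Å and $\omega_O=165$ meV, we have $I_O\approx43$ eV⁻². Integrating (26) above a threshold $\omega_{\rm th}$, with $\overline W_2=W_0$, gives

$$\frac{R_2}{R_1}\approx\frac{W_0\,m_{DM}}{3I_O}\;\frac{\big\langle(v^2-2\omega_{\rm th}/m_{DM})_+^{3/2}\big\rangle}{\big\langle(v^2-2\omega_O/m_{DM})_+^{1/2}\big\rangle}. \tag{27}$$

Take the truncated Maxwellian of Ref. [1], with $v_0=220$, $v_e=240$ and $v_{\rm esc}=500$ km/s. The optical line opens at $m_{DM}=54$ keV. At $m_{DM}=70$ keV and $\omega_{\rm th}=25$ meV, a coarse quadrature gives $2.9\times10^{-4}$ for the ratio of halo averages, so $R_2/R_1\approx2.5$. This number is an estimate, since it uses the isotropic $W_0$ and depends on the tail of the halo distribution.

## V. Other channels

### A. Three or more phonons

One more iteration of (4) gives

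$$\langle123|u|0\rangle=G(\omega)\Big[\Phi_4(\cdot,\psi_1,\psi_2,\psi_3)+\sum_{\rm cyc}\Phi_3(\cdot,\psi_1,\psi_{23})\Big].$$

When this is inserted in (7), the terms containing $s$ again combine into the derivative (13):

$$\langle123|O|0\rangle=\delta\Phi_3(\psi_1,\psi_2,\psi_3)+\sum_{\rm cyc}\big(\delta\Phi_2+\omega^2M\epsilon\big)(\psi_1,\psi_{23}). \tag{28}$$

Above twice the maximum phonon energy, no propagator in (28) can go on shell, and the one- and two-phonon channels are closed.

By (6), the three-phonon structure factor is of order $q^4$. The example in (29) below shows that its coefficient does not vanish identically. The harmonic expansion would give $q^6$. More generally, dimensional analysis with $\Phi_n\sim m\omega_D^2a_0^{2-n}$ gives $\int d\omega\,W_n\sim\kappa^{n-2}/\omega_D^2$. For $qa_0\ll1$, each additional phonon costs a factor of order $\kappa$, whereas the harmonic expansion assigns it $q^2/(m\omega_D)=\kappa\,(qa_0)^2$.

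### B. Fluids and scale-invariant solids

Two exact selection rules test the relative sign and size of the diagrams.

First, a potential force cannot create vorticity in a perfect fluid. The energy density of a fluid depends only on $\det(1+\nabla\mathbf u)$. Expanding it gives $\mu=\gamma=0$ and $\beta=-\lambda$, so that $B=-\lambda$, $Q=0$ and $c_T=0$. Energy conservation sets $\Delta=\lambda(k_1^2-q^2)$ in the $LT$ channel and $\Delta=-\lambda q^2$ in the $TT$ channels. All three transverse amplitudes in (16) then vanish for every $q$, as required. Adding the diagrams in quadrature would violate this rule.

Second, suppose that $U$ is homogeneous of degree $-\eta$ in the positions. Summing the amplitudes over three orthogonal directions $\mathbf n$ sets $\epsilon=\mathbb 1$. Then $F=0$ and $\delta\Phi_n=-(\eta+n)\Phi_n$. From (11),

$$\psi_1\cdot M\psi_{23}=\frac{\Phi_3(\psi_1,\psi_2,\psi_3)}{\omega(\omega-2\omega_1)}.$$

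We also have $\omega^2-(\eta+2)\omega_1^2=(\omega-2\omega_1)(\omega+2\omega_1)+(2-\eta)\omega_1^2$. Equations (2) and (28) reduce to

$$V_{\nu\nu'}=\frac{2-\eta}{4}\,\delta_{\nu\nu'},\qquad
\langle123|O|0\rangle=(2-\eta)\,\Phi_3(\psi_1,\psi_2,\psi_3)\sum_{i=1}^3\frac{\omega_i(\omega-\omega_i)}{\omega(\omega-2\omega_i)}. \tag{29}$$

Both vanish at $\eta=2$. In that case the trace of the total stress is proportional to the Hamiltonian and cannot cause transitions. The same fact makes the bulk viscosity of a scale-invariant gas vanish [19], and it explains the number $2/3$ in (21). For $\eta\neq2$, every term of the sum in (29) is positive above the two-phonon band, so the three-phonon amplitude is nonzero wherever $\Phi_3$ is.

## VI. Conclusions and outlook

At low momentum transfer, the multiphonon response to DM that couples to mass is fixed by the response of the crystal to a uniform deformation. This gives the two-phonon spectrum (2) over the whole Brillouin zone, with optical branches and anisotropy included. Interference lowers the low-energy spectrum by factors of 1.3 to 6.6 in the four crystals considered. In Si, thermodynamic data require a spectrum at a few tens of meV that is on average at least about twice the earlier continuum result.

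We have not evaluated (2) with first-principles force constants. Our numbers therefore cover the low-energy limit and the lower bound, and do not give a complete reach curve. The full evaluation needs only harmonic phonon calculations for a few deformed cells, and it would also give the daily modulation in sapphire. The region $qa\sim1$, between this calculation and the incoherent approximation, remains open.

## Appendix A: Validity of the strain formula

### 1. The remainder

Let $Y=\sum_{\boldsymbol\ell}e^{i\mathbf q\cdot\boldsymbol\ell}Y_{\boldsymbol\ell}$, where $Y_{\boldsymbol\ell}$ is a function of the displacements near cell $\boldsymbol\ell$. Inserting a complete set of states gives

$$\sum_f\omega_f\,|\langle f|Y|0\rangle|^2\le\big\langle[Y^\dagger,[H,Y]]\big\rangle=\sum_J\frac{\langle|\nabla_JY|^2\rangle}{m_J}. \tag{A1}$$

We hold the center of mass fixed, which can only reduce the right-hand side. We assume that the ground-state moments of the local displacements and of the derivatives of $U_{\boldsymbol\ell}$ stay finite as $N\to\infty$, as is appropriate for a stable three-dimensional crystal.

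Each $\nabla_JY$ contains a bounded number of terms, so (A1) is at most a constant times $N$, uniformly in $q$. The spectral weight of $Y$ per cell above any fixed $\omega_{\rm th}>0$ is therefore bounded.

The leading term of (6) has the form $q^2(Y_1+Y_2/\omega^2)$. By Taylor's theorem, the remainder has the form $q^3(Y_3+Y_4/\omega^2)$, with gradients controlled uniformly in $q$. In any energy window above $\omega_{\rm th}$, these two pieces carry weights $\mathcal O(q^4)$ and $\mathcal O(q^6)$. By the Cauchy–Schwarz inequality, dropping the remainder changes the integrated structure factor by at most $\mathcal O(q^5)$. No expansion in the anharmonicity was used.

### 2. Polar crystals

We use the standard separation into short-range forces and a macroscopic electric field [20], and work at tree level. The field at wave vector $\mathbf q$ is longitudinal, $\mathbf E=\mathcal E\,\mathbf n$. It is an extra coordinate with no kinetic energy. It is unchanged by translations and does not appear in $\hat\rho_{\mathbf q}$. Equations (4)–(7) therefore hold with $u$ enlarged to include $\mathcal E$, and the limit $q\to0$ is taken along $\mathbf n$.

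Equation (12) is replaced by the linear system

$$\big[(\omega^2M-\Phi_2)s\big]_d=\mathbf F_d-Z_d^T\mathbf n\,\mathcal E,\qquad
\mathcal E=-\frac{\mathbf n\cdot\big(e^{(0)}\!:\!\epsilon+\Omega^{-1}\sum_dZ_d\mathbf s_d\big)}{\mathbf n\cdot\varepsilon_\infty\mathbf n}. \tag{A2}$$

Here $Z_d$ are the Born charges, $e^{(0)}$ is the clamped-ion piezoelectric tensor and $\varepsilon_\infty$ is the electronic permittivity. The quantities $\Phi_2$ and $F$ are taken at zero field. Equation (2) holds once $\mathcal E\,\mathbf n\cdot\partial D/\partial\mathbf E$ is added to $\delta D$.

With a center of inversion, strain produces no polarization and $\mathcal E=0$. In zincblende, the averages of $\mathbf E$ and $\mathbf s_d$ over $\mathbf n$ are vectors invariant under the tetrahedral group, so they vanish. The bounds (21) and (23) therefore apply to GaAs. The polynomial form (24) acquires a piezoelectric correction there.

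## Appendix B: Elasticity theory

### 1. The vertices

With $u_{ij}=\partial_iu_j$, the cubic energy density of an isotropic solid is [14, 1]

$$\tfrac12(\beta+\lambda)u_{ii}u_{jk}u_{jk}+(\gamma+\mu)u_{ij}u_{ki}u_{kj}+\tfrac\alpha6u_{ii}u_{jj}u_{kk}+\tfrac\beta2u_{ii}u_{jk}u_{kj}+\tfrac\gamma3u_{ij}u_{jk}u_{ki}. \tag{B1}$$

The vertex $\widetilde{\mathcal M}$ is the coefficient of $t_0t_1t_2$ in (B1) when $u_{ij}=t_0\,q_in_j+t_1k_{1i}e_{1j}+t_2k_{2i}e_{2j}$.

In the plane of the momenta, take $\mathbf n=(1,0)$, $\hat{\mathbf k}_1=(C_1,S_1)$ and $\hat{\mathbf k}_2=(C_2,-S_2)$. The in-plane transverse polarizations are $(S_1,-C_1)$ and $(S_2,C_2)$. Write $C=\cos\chi$, $S=\sin\chi$ and $\Lambda=C_1\sin(\chi+\theta_2)$. The five terms of (B1) contribute to $\widetilde{\mathcal M}/(qk_1k_2)$ as follows.

| | $\beta+\lambda$ | $\gamma+\mu$ | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|
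| $LL$ | $C^2+C_1^2+C_2^2$ | $6CC_1C_2$ | 1 | $C^2+C_1^2+C_2^2$ | $2CC_1C_2$ |
| $LT$ | $CS+C_2S_2$ | $3\Lambda$ | 0 | $CS+C_2S_2$ | $\Lambda$ |
| $TT$, in | $-C^2$ | $S^2-2C^2$ | 0 | $S^2$ | $S^2$ |
| $TT$, out | $C$ | $2C_1C_2$ | 0 | 0 | 0 |

Amplitudes with exactly one out-of-plane phonon vanish by reflection symmetry.

We have $C^2+C_1^2+C_2^2=1+2CC_1C_2$ and $CS+C_2S_2=\Lambda$. The first three rows therefore sum to $P+2BCC_1C_2$, $B\Lambda$ and $BS^2-Q$. The laws of sines and cosines for the momentum triangle give

$$k_1k_2S^2=q^2S_1S_2,\qquad k_1k_2\sin(\chi+\theta_2)=(q^2-k_1^2)\,S_2.$$

Substituting these into the expression for $V$ gives (16).

### 2. Normalization

By the golden rule, a longitudinal phonon of energy $\omega_q=c_Lq$ has width

$$\Gamma=\frac{\pi}{8\rho^3\omega_q}\sum_{\nu_1,\nu_2}\int\frac{d^3k_1}{(2\pi)^3}\,\frac{\widetilde{\mathcal M}^2}{\omega_1\omega_2}\,\delta(\omega_q-\omega_1-\omega_2), \tag{B2}$$

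where the sum is over ordered pairs. For the $LL$ channel this equals $q^5(P+2B)^2/(960\pi\rho^3c_L^4)$, in agreement with Ref. [1]. Near the acoustic pole, with the width restored, (17) becomes

$$S_2\simeq\frac{\rho\Omega\,q^2}{\pi m_p^2}\;\frac{\omega_q\Gamma}{(\omega^2-\omega_q^2)^2+\omega_q^2\Gamma^2}. \tag{B3}$$

Its integral over $\omega$ is $\rho\Omega\,q^2/(2m_p^2\omega_q)$, which is exactly the single-phonon weight. The prefactor in Eq. (22) of Ref. [1] gives twice this value, because it omits the factor $\frac12$ for ordered pairs.
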